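# A counting proof of the structure theorem for dilute Temperley–Lieb algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belletête and Saint-Aubin determined the principal indecomposable modules of the dilute Temperley–Lieb algebra. We give a short, self-contained proof of their theorem for every complex value of the parameter. One Gram–Schmidt step and one induction show that the nullity of each singular Gram matrix equals the rank of another. In the dilute algebra such numbers determine composition factors, so this equality alone identifies the radicals of the standard modules. No result on representations of the ordinary Temperley–Lieb algebra is assumed.

## 1. The theorem

**Diagrams.** An *$(m,k)$-diagram* is a non-crossing pairing of $m$ points on the left side of a rectangle and $k$ points on the right side. Points are numbered from the top. Diagrams are multiplied by juxtaposition, each closed loop giving a factor $t$. We write $a^*$ for the left–right mirror image of $a$, and $a\otimes 1$ for $a$ with a horizontal string added at the bottom.

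A *link* is a diagram in which no two right points are joined. A product of links is a link. Let $V_{m,k}$ be the span of the $(m,k)$-links; it is zero for $k<0$ and for $k>m$. For linear combinations $a,b$ of $(m,k)$-diagrams, put
$$\langle a,b\rangle=\text{the coefficient of the identity diagram in }a^*b .$$
This form is symmetric and satisfies $\langle ca,b\rangle=\langle a,c^*b\rangle$. It vanishes when $a$ is a diagram that is not a link.

**The algebra.** Fix $n\ge0$ and $q\in\mathbb C^\times$, and take $t=\beta=q+q^{-1}$. The dilute Temperley–Lieb algebra $A=\mathsf{dTL}_n(\beta)$ has a basis of triples $(X,a,Y)$. Here $X,Y\subseteq\{1,\dots,n\}$ are the sets of non-vacant sites on the left and right, and $a$ is an $(|X|,|Y|)$-diagram. The product and the anti-involution are
$$(X,a,Y)(Y',b,Z)=\delta_{Y,Y'}\,(X,ab,Z),\qquad (X,a,Y)^*=(Y,a^*,X).$$

For $0\le k\le n$, the *standard module* is
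$$S_k=\bigoplus_{X\subseteq\{1,\dots,n\}}V_{|X|,k}.$$
Its basis consists of the pairs $(X,x)$ with $x$ a link. The action is $(X,a,Y)(Y',x)=\delta_{Y,Y'}(X,ax)$, with non-links set to zero.

Give $S_k$ the orthogonal sum of the forms on its summands. The radical $R_k$ of this form is a submodule. Put $L_k=S_k/R_k$, and let $P_k$ be the projective cover of $L_k$. All modules are finite-dimensional left modules.

**Reflections.** Call $q$ *generic* if it is not a root of unity or if $q=\pm1$. Otherwise, let $\ell\ge2$ be the least positive integer with $q^{2\ell}=1$, and call an integer $k$ *critical* if $\ell\mid k+1$. For non-critical $k$, let $k^+$ and $k^-$ be its reflections in the nearest critical integers above and below it. Thus $(k^+)^-=k$.

**Theorem** (Belletête–Saint-Aubin [BSA]). *The modules $L_0,\dots,L_n$ are a complete set of non-isomorphic simple $A$-modules. Hence $P_0,\dots,P_n$ are a complete set of non-isomorphic principal indecomposable modules.*

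*If $q$ is generic, then $P_k\cong S_k=L_k$, and $A\cong\bigoplus_k(\dim S_k)\,S_k$ is semisimple. If $q$ is not generic, the following hold.*

**(a)** *If $k$ is non-critical and $k^+\le n$, then $R_k\cong L_{k^+}$. Otherwise $R_k=0$.*

**(b)** *If $k$ is critical or $k<\ell-1$, then $P_k\cong S_k$. Otherwise there is a non-split exact sequence*
$$0\to S_{k^-}\to P_k\to S_k\to0,$$
*and $P_k$ is, up to isomorphism, the only projective module that fits into such a sequence.*

**(c)** *As a left module, with $k$ ranging over $0,\dots,n$,*
$$A\;\cong\bigoplus_{k<\ell-1\text{ or }k\text{ critical}}(\dim L_k)\,S_k\;\;\oplus\bigoplus_{k\ge\ell\text{ non-critical}}(\dim L_k)\,P_k .$$

These are Theorem 4.12, Propositions 4.15 and 5.4, and Theorem 5.5 of [BSA], together with the known case $q=\pm1$. Their Proposition 5.4 also records the eigenvalue of a central element on $P_k$, and their Proposition 5.6 describes the modules induced from $P_k$. We prove both supplements in Section 5.

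## 2. Earlier proofs, and what is new

The difficulty lies in (a). For the ordinary Temperley–Lieb algebra $\mathsf{TL}_n$ the corresponding theory has been obtained in several ways.

- Martin [M] and Goodman–Wenzl [GW] analyse families of idempotents.
- Graham–Lehrer [GL2] work in the affine Temperley–Lieb category.
- Ridout–Saint-Aubin [RSA], following Westbury [W], first compute Gram determinants and ranks. These suggest that the radicals are simple. To prove it, they determine the induced standard modules, show that a central element acts non-diagonalisably on some of them, and deduce homomorphisms between standard modules.
- One can import the representation theory of Hecke algebras, or the theory of tilting modules for quantum $\mathfrak{sl}_2$; see [JMa] and [A].
- Recent diagrammatic treatments also cover positive characteristic. Spencer [S] uses Gram determinants, truncation, a central element and homomorphisms between standard modules. Martin–Senécal–Spencer [MSS] use generalised Jones–Wenzl idempotents.

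For the dilute algebra, [BSA] assumes the results of [RSA] and then carries out the argument with induced modules and the central element again. The later account [BRSA] quotes the outcome. For $\beta\ne0$, [BSA] also indicates a Morita equivalence with $\mathsf{TL}_n\oplus\mathsf{TL}_{n-1}$, which reduces the theorem to any of the proofs above.

**What is new** is the proof, and specifically two steps that I have not found in these treatments.

1. *The rank computation already proves (a).* The module $S_k$ contains all the spaces $V_{m,k}$ with $m\le n$, each cut out by an idempotent. The dimensions cut out by these idempotents determine the composition factors of any module (Lemma 3). Thus no homomorphism between standard modules has to be constructed.
2. *The ranks need only one short induction* (Lemma 2). It treats the nullity of a Gram matrix and the order of vanishing of its determinant together, so no closed formula for either is needed.

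The proof of the theorem uses no induced modules, central elements, Jones–Wenzl idempotents or quantum groups. The value $\beta=0$ needs no separate treatment.

The other ingredients are known, and are reproved here. The Gram recursion of Lemma 1 is due to Westbury [W], following James–Murphy [JMu], and was corrected in [RSA], which also derives the rank recursion. Our proof uses only a tridiagonal matrix; related explicit orthogonalisations appear in [GS] and [BH]. Lemma 3 is the analogue of the linear independence of formal characters in Lie theory. Using the order of vanishing of a Gram determinant is the idea behind Jantzen's sum formula (see [JMa]), though we need neither that formula nor its filtration. The classification of simple modules and the passage from (a) to (b) follow Graham–Lehrer [GL1].

We assume only the Jordan–Hölder theorem and these textbook facts about a finite-dimensional $\mathbb C$-algebra $A$.

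- The projective cover $P(L)$ of a simple module $L$ is indecomposable. It has the form $Af$ with $f$ idempotent, and $\dim fM=\dim\operatorname{Hom}(P(L),M)=[M:L]$.
- A projective module $P$ is the direct sum of the modules $P(L)$, with multiplicities $\dim\operatorname{Hom}(P,L)$. For $P=A$ these multiplicities are $\dim L$.

## 3. Gram matrices

In this section $t$ is an indeterminate. Define polynomials $[j]$ by
$$[0]=0,\qquad [1]=1,\qquad [j+1]=t[j]-[j-1].$$
For $j\ge1$, the polynomial $[j]$ has degree $j-1$ and equals $\sin j\theta/\sin\theta$ at $t=2\cos\theta$. Its roots are therefore the numbers $2\cos(\pi i/j)$ with $0<i<j$, and they are simple.

For generic $q$, no $[j]$ with $j\ge1$ vanishes at $\beta$. For other $q$, put $\chi_k=1$ if $k$ is critical and $\chi_k=0$ otherwise. Then for $k\ge0$ the polynomial $[k+1]$ vanishes at $\beta$ to order exactly $\chi_k$.

Let $G_{m,k}$ be the Gram matrix of $V_{m,k}$ in the basis of links. An empty matrix has rank $0$ and determinant $1$.

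**Lemma 1.** *For $m,k\ge0$, a unitriangular change of basis over $\mathbb C[t,1/[k+1]]$ transforms $G_{m+1,k}$ into*
$$G_{m,k-1}\;\oplus\;\frac{[k+2]}{[k+1]}\,G_{m,k+1}.$$

*Proof.* Put $\lambda=[k+2]/[k+1]$. The $(k+2,k)$-links are $c_1,\dots,c_{k+1}$, where $c_i$ joins the left points $i$ and $i+1$. The pairing $\langle c_i,c_j\rangle$ is $t$ if $i=j$, is $1$ if $|i-j|=1$, and is $0$ otherwise. Set
$$w=\sum_{i=1}^{k+1}(-1)^{k+1-i}\frac{[i]}{[k+1]}\,c_i .$$
The recursion for $[j]$ gives $\langle c_i,w\rangle=0$ for $i\le k$, and $\langle c_{k+1},w\rangle=\lambda$. Non-links pair to zero with everything. So for any linear combination $a$ of $(k+2,k)$-diagrams,
$$\langle a,w\rangle=\lambda\cdot(\text{coefficient of }c_{k+1}\text{ in }a).\tag{1}$$

If $a$ has $k+1$ right points, put $B(a)=(a\otimes1)c_{k+1}$. This moves the last right point round the bottom of the rectangle to the left side. Hence $B$ is a bijection on diagrams, and it sends the identity to $c_{k+1}$.

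The last left point of an $(m+1,k)$-link is joined either to a right point or to a left point. These links are accordingly the $x\otimes1$, with $x$ an $(m,k-1)$-link, and the $B(y)$, with $y$ an $(m,k+1)$-link. Replace each $B(y)$ by
$$\tilde y=(y\otimes1)\,w .$$
For $i\le k$, the link $(y\otimes 1)c_i$ has the form $x\otimes1$. So $\tilde y-B(y)\in V_{m,k-1}\otimes1$, and the change of basis is unitriangular.

The diagram in $(y^*x)\otimes1$ is not $c_{k+1}$, because its last left point is joined to a right point. By (1),
$$\langle x\otimes1,\tilde y\rangle=\langle (y^*x)\otimes1,w\rangle=0 .$$
Using this orthogonality and (1) again,
$$\langle\tilde y_1,\tilde y_2\rangle=\langle B(y_1),\tilde y_2\rangle=\langle B(y_2^*y_1),w\rangle=\lambda\,\langle y_1,y_2\rangle.\qquad\blacksquare$$

For $m=0$ the only non-empty Gram matrix is $G_{0,0}=(1)$. By Lemma 1 and induction, every $\det G_{m,k}$ is a non-zero polynomial, and **for generic $q$ every $G_{m,k}$ is non-singular at $t=\beta$.**

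Let $d_{m,k}$ be the size of $G_{m,k}$ and $r_{m,k}$ its rank at $t=\beta$. Let $z_{m,k}$ be the order of vanishing of $\det G_{m,k}$ at $t=\beta$.

**Lemma 2.** *Suppose $q$ is not generic. For $m\ge0$ and $k\ge-1$,*
$$d_{m,k}-r_{m,k}\;=\;z_{m,k}\;=\;\begin{cases}0&\text{if $k$ is critical,}\\ r_{m,k^+}&\text{otherwise.}\end{cases}$$

*Proof.* All three quantities are zero if $m=0$ or $k=-1$. Assume the claim for $m$ and all $k$. Drop the index $m$, and use a prime for level $m+1$. For $k\ge0$, Lemma 1 gives
$$d'_k=d_{k-1}+d_{k+1},\tag{2}$$
$$z'_k=z_{k-1}+z_{k+1}+(\chi_{k+1}-\chi_k)\,d_{k+1},\tag{3}$$
$$r'_k=r_{k-1}+(1-\chi_{k+1})\,r_{k+1}\qquad(k\text{ non-critical}).\tag{4}$$
Equation (4) holds because, for non-critical $k$, the change of basis can be specialised at $t=\beta$.

*Suppose $k$ is critical.* Then $k\pm1$ are non-critical and $(k-1)^+=k+1$. By (3) and the induction hypothesis,
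$$z'_k=r_{k+1}+(d_{k+1}-r_{k+1})-d_{k+1}=0 .$$
So the matrix is non-singular at $\beta$, and $d'_k-r'_k=0$ too.

*Suppose $k$ is non-critical,* and put $j=k^+$. The induction hypothesis gives $\chi_{k+1}r_{k+1}=\chi_{k+1}d_{k+1}$. Subtracting (4) from (2) and comparing with (3), we get
$$d'_k-r'_k=z_{k-1}+\bigl(z_{k+1}+\chi_{k+1}d_{k+1}\bigr)=z'_k .$$
We evaluate the two terms in the middle by the induction hypothesis.

- Either $k-1$ and $j+1$ are both critical, or neither is and $(k-1)^+=j+1$. In both cases $z_{k-1}=(1-\chi_{j+1})\,r_{j+1}$.
- Either $k+1$ is critical and equals $j-1$, or it is non-critical and $(k+1)^+=j-1$. In both cases $z_{k+1}+\chi_{k+1}d_{k+1}=r_{j-1}$.

Their sum is $r'_j$, by (4) for the non-critical integer $j$. $\blacksquare$

## 4. Proof of the theorem

Return to $t=\beta$. For basis vectors $u=(X,x)$ and $v=(Y,y)$ of $S_k$, put $uv^*=(X,xy^*,Y)\in A$, and extend bilinearly. The identity is the only $(k,k)$-link, so
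$$(uv^*)\,v'=\langle v,v'\rangle\,u\qquad(u,v,v'\in S_k).\tag{5}$$

Let $I_k$ be the ideal of $A$ spanned by the diagrams with at most $k$ strings running from left to right. Thus $I_{-1}=0$ and $I_n=A$. A diagram with exactly $k$ such strings is uniquely $uv^*$ for basis vectors $u,v$ of $S_k$, as one sees by cutting those strings. This identifies the bimodule
$$I_k/I_{k-1}\cong S_k\otimes S_k,\qquad a\,(u\otimes v)\,b=au\otimes b^*v .\tag{6}$$

For $0\le m\le n$, let $e_m$ be the idempotent $(X,\mathrm{id},X)$ with $X=\{1,\dots,m\}$. The *dimension vector* of a module $M$ is $(\dim e_mM)_{0\le m\le n}$. It is additive on short exact sequences. Since $e_m$ projects $S_k$ onto an orthogonal summand $V_{m,k}$,
$$\dim e_mL_k=r_{m,k},\qquad \dim e_mR_k=d_{m,k}-r_{m,k}.\tag{7}$$

**Lemma 3.** *The modules $L_0,\dots,L_n$ are a complete set of non-isomorphic simple modules. The dimension vector of a module determines its composition factors, with multiplicities.*

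*Proof.* We have $r_{m,k}=0$ for $m<k$, and $r_{k,k}=1$. By (7), the dimension vectors of the $L_k$ are linearly independent. In particular the $L_k$ are non-zero and pairwise non-isomorphic. By (5), every vector outside $R_k$ generates $S_k$, so $L_k$ is simple and $R_k$ is the only maximal submodule of $S_k$.

Let $L$ be simple, and let $k$ be least with $I_kL\ne0$. Choose $v\in S_k$ and $p\in L$ such that the map $S_k\to L$, $u\mapsto(uv^*)p$, is non-zero. This map is a homomorphism by (6), since $I_{k-1}L=0$. Hence $L\cong L_k$.

The last assertion now follows from additivity and linear independence. $\blacksquare$

**The radicals.** If $q$ is generic or $k$ is critical, all the matrices $G_{m,k}$ are non-singular at $\beta$, so $R_k=0$.

Otherwise, Lemma 2 and (7) show that $R_k$ has dimension vector $(r_{m,k^+})_{0\le m\le n}$. This vector is zero if $k^+>n$, and is the dimension vector of $L_{k^+}$ if $k^+\le n$. By Lemma 3, $R_k=0$ in the first case and $R_k\cong L_{k^+}$ in the second. This proves (a).

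**The projectives.** Write $P_k=Af$ with $f$ idempotent. By (6), the submodules $I_jf$ form an increasing filtration of $P_k$ with quotients
$$I_jf/I_{j-1}f\cong S_j\otimes f^*S_j .$$
On each $L_i$, the idempotents $f$ and $f^*$ are adjoint for a non-degenerate form, so they have the same rank. By additivity they have the same rank on every module. The $j$-th quotient is therefore a direct sum of $\dim fS_j=[S_j:L_k]$ copies of $S_j$.

We have just computed these multiplicities. We have $[S_k:L_k]=1$. If $q$ is not generic and $k\ge\ell$ is non-critical, then $0\le k^-<k$ and $[S_{k^-}:L_k]=1$. All other multiplicities are zero. The filtration thus gives $P_k\cong S_k$ or the exact sequence in (b), in exactly the cases stated.

The sequence does not split because $P_k$ is indecomposable. Any projective module fitting into such a sequence maps onto $L_k$, so it has $P_k$ as a summand. It has the same dimension as $P_k$, and so is isomorphic to it. This proves (b).

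Finally, $A\cong\bigoplus_k(\dim L_k)\,P_k$. This gives (c), and for generic $q$ it gives the semisimple decomposition. The theorem is proved. $\blacksquare$

**Remarks.**

1. The multiplicities in (c) are explicit. By (2), $d_{k+2p,k}=\binom{k+2p}{p}-\binom{k+2p}{p-1}$, and $\dim S_k=\sum_m\binom nm d_{m,k}$. For non-critical $k$, part (a) gives
$$\dim L_k=\dim S_k-\dim S_{k^+}+\dim S_{k^{++}}-\cdots,$$
the sum running over labels at most $n$.
2. The simplicity of the non-zero radicals for $\mathsf{TL}_n=e_nAe_n$ is a corollary. The radical of $V_{n,k}$ is $e_nR_k$, and an idempotent truncation of a simple module is simple or zero.

## 5. Two supplements

Nothing in this section was used above. It is included to recover the remaining assertions of [BSA, §5] about the modules $P_k$.

### 5.1. Induction

Assume $q$ is not generic and $n\geq1$, and add the index $n$ to the notation for modules. Embed $\mathsf{dTL}_{n-1}$ in $\mathsf{dTL}_n$ by
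$$(X,a,Y)\mapsto(X,a,Y)+(X\cup\{n\},\,a\otimes1,\,Y\cup\{n\}).$$

**Proposition 4.** *For $0\le k\le n-1$, omitting terms with a negative label,*
$$\operatorname{Ind}P_{n-1,k}\cong P_{n,k+1}\oplus P_{n,k}\oplus(1+\chi_{k-1}-\chi_k)\,P_{n,k-1}\oplus\chi_{k+1}\,P_{n,k+1-2\ell}.$$

*Proof.* The induced module is projective. By Frobenius reciprocity, $P_{n,j}$ occurs in it with multiplicity $[\operatorname{Res}L_{n,j}:L_{n-1,k}]$.

The module $\operatorname{Res}L_{n,j}$ has dimension vector $(r_{m,j}+r_{m+1,j})_{0\le m<n}$. By (2), (4) and Lemma 2,
$$r_{m+1,j}=\begin{cases}r_{m,j-1}+(1-\chi_{j+1})\,r_{m,j+1}&\text{if $j$ is non-critical,}\\ r_{m,j-1}+2r_{m,j+1}+r_{m,j+2\ell-1}&\text{if $j$ is critical.}\end{cases}$$
By Lemma 3, the required multiplicity is the coefficient of $r_{m,k}$ in the resulting expression for $r_{m,j}+r_{m+1,j}$. These coefficients are the ones stated. $\blacksquare$

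### 5.2. The central element

Let $\alpha$ be the square tile joining its left edge to its top edge, and its bottom edge to its right edge. Let $\alpha'$ be its mirror image. Form an array of $m$ rows and two columns, with $q^{1/2}\alpha-q^{-1/2}\alpha'$ in each left cell and $q^{1/2}\alpha'-q^{-1/2}\alpha$ in each right cell. Join the two top ends by an arc, and likewise the two bottom ends. The result is a linear combination $\Phi_m$ of $(m,m)$-diagrams, with $\Phi_0=\beta$. The element defined in [BSA, Appendix B] is
$$F=\sum_X\,(X,\Phi_{|X|},X).$$

**Proposition 5.** *The element $F$ is central, and its only eigenvalue on $P_k$ is $q^{k+1}+q^{-k-1}$.*

(This agrees with [BSA, Proposition B.3]. The minus sign printed in their Proposition 5.4 is a misprint.)

*Proof.* Centrality is the calculation of [BSA]. Attach an arc to two adjacent rows of one column, on either side. Three of the four resulting terms give the same picture, with total weight $q+q^{-1}-\beta=0$. The fourth is the arc moved through the column, with weight $-1$. Hence an arc passes through both columns unchanged. Every diagram is a product of single-arc diagrams $c_i$ and $c_i^*$, so $F$ is central.

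The generalised eigenspaces of $F$ on $P_k$ are therefore direct summands, so there is only one. Its eigenvalue can be read off from the line $e_kS_k$ in the quotient $S_k$. It is the coefficient $\varphi_k$ of the identity in $\Phi_k$.

For $k\ge1$, expand the top row of $\Phi_k$. The term $(\alpha,\alpha')$ gives $q\,\Phi_{k-1}$ with a horizontal string above it. The other three terms lead the first left and right points down into their respective columns, with total weight $\beta q^{-1}-2=q^{-2}-1$. To produce the identity, each later row must then be $(\alpha',\alpha)$, which has weight $q^{-1}$; any other choice joins two points on the same side. Thus
$$\varphi_k=q\,\varphi_{k-1}+(q^{-2}-1)\,q^{1-k},\qquad \varphi_0=q+q^{-1},$$
and so $\varphi_k=q^{k+1}+q^{-k-1}$. $\blacksquare$
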